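\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ab}{\overline A}
\newcommand{\Xb}{\overline X}
\newcommand{\At}{\widetilde A}

\title{H\"older fractions of a complex analytic algebra\\ and the limits of Zariski saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Pham and Teissier proved that the Lipschitz saturation of a hypersurface equals its relative Lipschitz saturation and its Zariski saturation for suitably transversal projections. We determine exactly the directions for which this holds. We extend the first equality to all H\"older exponents, in every codimension. The second equality fails for an irreducible complete intersection surface in $\C^4$, and the Zariski saturation of a surface in $\C^4$ can vary with the generic projection, even up to isomorphism. We also answer negatively a question of Pham and Teissier on equisaturation.
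\end{abstract}

\section*{Introduction}

Three algebras lie between a reduced equidimensional analytic algebra $A$ and its normalization once a parametrization $R\subset A$ is chosen. They are the algebra $\At$ of Lipschitz fractions, the algebra $\At^R$ of fractions which are Lipschitz on the fibres of $R$, and Zariski's saturation $Z_R(A)$ \cite{Zar68}. The theorem of Pham and Teissier \cite[\S5]{PT20} says that
\begin{equation}\label{PT}
\At=\At^R=Z_R(A)
\end{equation}
for a hypersurface, provided that the direction of projection lies outside the tangent cone at a generic point of each codimension one component of the singular locus. Its proof uses Zariski's theorem that $Z_R(A)$ is the same for all these directions. B\"oger \cite{Bog74}, \cite{Bog75} later obtained the first equality for generic $R$ in any codimension, and Lipman \cite{Lip75} gave an algebraic treatment of $\At^R$ and of its relation to $Z_R(A)$. Recently Bernard and Rangachev \cite{BR26} studied the algebras of H\"older fractions, of which $\At$ is the smallest.

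Our purpose is to find how far \eqref{PT} extends. In Sections \ref{s1} and \ref{s2} we give, in any codimension, a geometric condition on $R$ under which the absolute and relative conditions agree \emph{for all H\"older exponents at once}. A linear projection satisfies it as soon as its kernel avoids one fixed cone. For hypersurfaces this leads to the \emph{necessary and sufficient} condition on the direction for \eqref{PT} to hold, and to the corresponding condition for H\"older fractions (Section \ref{s3}).

Sections \ref{s4} and \ref{s5} concern $Z_R(A)$ in higher codimension, the subject of Question 3 of \cite{PT20}. We show that \eqref{PT} fails for an irreducible complete intersection of codimension two. We then show that Zariski's invariance theorem itself fails in codimension two: there is a surface in $\C^4$ whose saturations, over any open set of projections, fall into uncountably many isomorphism classes. So no algebra attached to $A$ alone could replace $\At$ in \eqref{PT}. Altogether, for germs of dimension $n$ in $\C^N$, the theorem of Pham and Teissier and that of Zariski each hold \emph{exactly when $n=1$ or $N\le n+1$} (Theorem \ref{range}). In Section \ref{s6} we show that absolute equisaturation of a hypersurface does not imply relative equisaturation. This is Question 4 of \cite{PT20}, to which a note added there in 2020 anticipated a positive answer.

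The positive results combine the normalized blow-up of the diagonal, taken from \cite{PT20}, with a rescaling which ends in Liouville's theorem. The latter device is familiar in elliptic regularity; see \cite{Sim97}. We use neither B\"oger's theorem nor Zariski's.

\section*{Preliminaries}

\subsection*{Conventions}
Throughout, $X\subset\C^N$ is a small representative of a reduced germ at $0$ of pure dimension $n\ge1$. We write $A$ for its algebra, $\Ab$ for the normalization of $A$, and $z:\Xb\to X\subset \C^N$ for the normalization map. For a function $f$ on $\Xb$ we put $\Delta f(p,q)=f(p)-f(q)$.

A \emph{parametrization} is a subalgebra $R=\C\{\pi_1,\dots,\pi_n\}$ of $A$, where $\pi:(\C^N,0)\to S=(\C^n,0)$ is holomorphic and finite on $X$. A property holds for \emph{generic} $R$ if it holds for a dense open set of linear maps $\pi$.

\subsection*{H\"older fractions}
For $0<\theta\le1$, let $H^\theta(A)$ be the set of $f\in\Ab$ such that $|\Delta f|\le C|\Delta z|^\theta$ on $\Xb\times\Xb$ for some constant $C$, after shrinking $X$. Let $H^\theta_R(A)\supset H^\theta(A)$ be defined by the same inequality on $\Xb\times_S\Xb$. Thus $\At=H^1(A)$ and $\At^R=H^1_R(A)$.

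Let $E$ be the normalized blow-up of the ideal $I=(\Delta z_1,\dots,\Delta z_N)$ in $\Xb\times\Xb$, and let $D$ be its exceptional divisor. The irreducible components ${}^\tau D$ of $D$ have dimension $2n-1$. Let $\mu(\tau)$ and $\nu(\tau)$ be the orders of $I$ and of $\Delta f$ along ${}^\tau D$. We use three known facts.
\begin{enumerate}
\item[(P1)] If $\nu(\tau)\ge\theta\mu(\tau)$ for each of the finitely many components which meet the fibre over $0$, then $f\in H^\theta(A)$. This follows from the normality of $E$ and the properness of the blow-up; see \cite{PT20}, \cite{BR26}.
\item[(P2)] If $X$ is a hypersurface, the image of each ${}^\tau D$ in $X$ has dimension at least $n-1$. Hence an element of $\Ab$ is Lipschitz if it is so at generic points of the codimension one components of the singular locus \cite[\S2]{PT20}.
\item[(P3)] For rational $\theta$, the algebras $H^\theta$ and $H^\theta_R$ at the points of $X$ form coherent sheaves. Indeed, on either reduced product the functions locally bounded by a multiple of $|\Delta z|^\theta$ form a coherent ideal containing $I$ \cite{LJT08}, and $\Delta$ is $\mathcal O_X$-linear modulo this ideal. This is the argument of \cite{BR26}.
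\end{enumerate}

\subsection*{Zariski saturation}
The \emph{determinations} $f_1,\dots,f_d$ of $f\in\Ab$ are its images under the $R$-homomorphisms from $\Ab$ to an algebraic closure of the fraction field of $R$. Following \cite{Zar68}, $f$ \emph{dominates} $g$ if for all $i,j$ one has $f_i-f_j=c_{ij}(g_i-g_j)$ with $c_{ij}$ integral over $R$. A ring between $A$ and $\Ab$ is \emph{saturated} if it contains every $f\in\Ab$ which dominates one of its elements. The smallest such ring is $Z_R(A)$.

An element algebraic over $R$ is integral exactly when it is bounded as a multivalued function. Therefore
\begin{equation}\label{incl}
Z_R(A)\subset\At^R,\qquad\text{with equality if }A=R[y].
\end{equation}

\section{Magnification of $X$ along a pair of infinitely near points}\label{s1}

An \emph{arc with origin $w\in D$} will be a holomorphic germ $e:(\C,0)\to(E,w)$ not contained in $D$. It projects to a pair $(p(s),q(s))$ of arcs in $\Xb$. Let $\mu\ge1$ be the order in $s$ of $z(p(s))-z(q(s))$. The \emph{magnification} of $X$ along $e$ is the set $X_e\subset\C^N$ of all limits
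\[
\lim_{k\to\infty}\ s_k^{-\mu}\bigl(x_k-z(p(s_k))\bigr),\qquad x_k\in X,\quad s_k\to0 .
\]
It shows $X$ at the scale of the distance between the two points. By the following lemma it is algebraic, of pure dimension $n$.

\begin{lemma}\label{limit}
Let $\Gamma$ be an analytic set of pure dimension $n$ in an open subset of $\C^M$, let $c(s)$ be an arc in $\Gamma$, and let $\kappa_1,\dots,\kappa_M$ be positive integers. Let $\mathcal G$ be the closure of
\[
\{(\zeta,s)\ :\ s\neq0,\ \ c(s)+(s^{\kappa_1}\zeta_1,\dots,s^{\kappa_M}\zeta_M)\in\Gamma\}.
\]
Near $\C^M\times\{0\}$ the set $\mathcal G$ is analytic of pure dimension $n+1$, and $s$ is an open function on it. The set $G=\mathcal G\cap\{s=0\}$ is algebraic of pure dimension $n$.
\end{lemma}

\begin{proof}
Consider the closed graph of the meromorphic map from $\Gamma\times(\C,0)$ to $(\PP^1)^M$ with components $(\gamma_i-c_i(s))/s^{\kappa_i}$. The set $\mathcal G$ is the part of this graph lying over $\C^M$. The function $s$ is constant on none of its local components, so it is open and $G$ has pure dimension $n$. Finally $G$ is the affine part of the fibre of the graph over $(c(0),0)$, and this fibre is algebraic by Chow's theorem.
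\end{proof}

\begin{definition}\label{adm}
Let $\pi$ be a parametrization, $e$ an arc, and $L$ the differential of $\pi$ at $z(p(0))$. The arc is \emph{good} if one of the following holds:
\begin{enumerate}
\item[(a)] $X_e$ is a cone, that is, a union of complex lines through some point of $\C^N$;
\item[(b)] $X_e$ and $\ker L$ have no common point at infinity, that is, $|\zeta|\le C(1+|L\zeta|)$ on $X_e$.
\end{enumerate}
The parametrization is \emph{admissible} if, over a neighbourhood of $0$, the origins of good arcs are dense in $D$.
\end{definition}

\begin{proposition}\label{cone}
There is an algebraic cone $K\subset\C^N$ of dimension $n$, with vertex $0$, such that every linear map $\pi:\C^N\to\C^n$ with $K\cap\ker\pi=\{0\}$ is an admissible parametrization. In particular a generic parametrization is admissible.
\end{proposition}

\begin{proof}
Let $\rho$ be a local generator of $I\mathcal O_E$, let $p:E\to\Xb$ be the first projection, and let $H\subset\PP^N$ be the hyperplane at infinity. The closed graph of the meromorphic map
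\[
E\times X\dashrightarrow\PP^N,\qquad (w,x)\longmapsto[\,x-z(p(w)):\rho(w)\,]
\]
has pure dimension $3n$. Take the part of this graph where $\rho=0$ and the image is not in $H$, and let $\mathcal V$ be its closure. It is analytic of pure dimension $3n-1$. On it we have $x=z(p(w))$, so we may regard it as a subset of $D\times\PP^N$. The analytic set $\mathcal K=\mathcal V\cap(D\times H)$ has dimension at most $3n-2$. It does not depend on $\rho$, so it is defined over all of $D$. For any arc $e$ with origin $w$ we have $X_e\subset\mathcal V_w$, so the points at infinity of $X_e$ lie in the fibre $\mathcal K_w$.

On each component ${}^\tau D$ meeting the fibre over $0$, choose a point $w_\tau$ with $\dim\mathcal K_{w_\tau}\le n-1$. Let $K$ be the union of the tangent cone of $X$ at $0$ and of the cones over the $\mathcal K_{w_\tau}$. If $K\cap\ker\pi=\{0\}$, then $\pi$ is finite on the germ $X$. The set of $w\in{}^\tau D$ for which $\mathcal K_w$ meets $\PP(\ker\pi)$ is analytic, by the proper mapping theorem. It does not contain $w_\tau$, so it is nowhere dense. Every arc with origin in its complement satisfies (b).
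\end{proof}

\section{H\"older fractions relative to a parametrization}\label{s2}

\begin{theorem}\label{holder}
If $R$ is admissible, then $H^\theta(A)=H^\theta_R(A)$ for every $\theta\in(0,1]$.
\end{theorem}

For $\theta=1$, this and Proposition \ref{cone} give back B\"oger's theorem.

\begin{proof}
Let $f\in H_R^\theta(A)$, and shrink $X$ so that the relative inequality holds on it. Then $f(p)=f(q)$ whenever $z(p)=z(q)$. So $f$ is a continuous function on $X$, and $\Delta f$ vanishes on $D$. Let $\alpha>0$ be the minimum of $\nu(\tau)/\mu(\tau)$ over the components meeting the fibre over $0$. By (P1) it suffices to prove that $\alpha\ge\theta$.

Suppose that $\alpha<\theta$, so that $\alpha<1$. By (P1), $f$ is $\alpha$-H\"older in a neighbourhood of $0$. Take a component ${}^\tau D$ where the minimum is attained. At a generic point of it, $I$ and $(\Delta f)$ are generated by the powers $\mu(\tau)$ and $\nu(\tau)$ of one coordinate on $E$. Choose a good arc $e$ whose origin is such a point, lying over that neighbourhood. If $\Delta z$ has order $\mu$ along $e$, then $\Delta f$ has order exactly $\nu=\alpha\mu$.

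The graph of $f$ is analytic, being the image of $\Xb$ under $(z,f)$. Apply Lemma \ref{limit} to it, with $c(s)=(z(p(s)),f(p(s)))$ and weights $(\mu,\dots,\mu,\nu)$. Write $(\zeta,\varphi,s)$ for the coordinates on $\mathcal G$. Since $s$ is open, any two points of $G$ are limits of pairs of points of $\mathcal G$ with the same $s\ne0$. The H\"older inequality is invariant under our rescaling, so
\begin{equation}\label{growth}
|\varphi-\varphi'|\le C|\zeta-\zeta'|^\alpha\qquad\text{on } G\times G .
\end{equation}
The same inequality, before the limit, keeps $\varphi$ bounded when $\zeta$ is bounded. Hence $G$ is the graph of a continuous function $\varphi$ on all of $X_e$. It vanishes at $0$. It does not vanish at the point $\lim s^{-\mu}(z(q(s))-z(p(s)))$, because $\Delta f$ has order exactly $\nu$. We reach a contradiction by showing that $\varphi$ is constant.

In case (a), restrict $\varphi$ to a line of $X_e$ through the vertex. The restriction is continuous with analytic graph, hence entire. By \eqref{growth} its growth is sublinear, so it is constant. Thus $\varphi$ is everywhere equal to its value at the vertex.

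In case (b), the map $L:G\to\C^n$ is proper, hence finite and surjective. Consider the holomorphic map
\[
\Pi:\mathcal G\to\C^n\times\C,\qquad
\Pi(\zeta,\varphi,s)=\Bigl(s^{-\mu}\bigl[\pi(z(p(s))+s^\mu\zeta)-\pi(z(p(s)))\bigr],\ s\Bigr).
\]
On $G$ it equals $(L\zeta,0)$. So it is a finite map near each point of $G$, and it is open there because $\mathcal G$ has pure dimension $n+1$. Consequently, two points of $G$ with $L\zeta=L\zeta'$ are limits of pairs of points which have $s\neq0$ and the same image under $\Pi$. Such a pair comes from two points of $X$ in one fibre of $\pi$. For it the relative inequality reads
\[
|\varphi-\varphi'|\le C\,|s|^{(\theta-\alpha)\mu}\,|\zeta-\zeta'|^\theta .
\]
In the limit we get $\varphi(\zeta)=\varphi(\zeta')$. Thus $\varphi=\psi\circ L$ for a function $\psi$ on $\C^n$. The graph of $\psi$ is a proper image of $G$, so it is analytic. By (b) and \eqref{growth} we have $|\psi(\xi)|\le C(1+|\xi|)^\alpha$. So $\psi$ is entire with sublinear growth, and is constant.
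\end{proof}

\section{The particular case of hypersurfaces}\label{s3}

Let $N=n+1$ and let $\pi$ be a submersion, for instance the projection along a direction. Then $Z_R(A)=\At^R$ by \eqref{incl}.

Let $\Sigma$ be a codimension one component of the singular locus. Near a generic point $o\in\Sigma$ there are coordinates $(x,y,t)$, with $t\in\C^{n-1}$, and coordinates on $S$, such that $\pi=(x,t)$ and $\Sigma=\{x=y=0\}$. After adding a generic multiple of $x$ to $y$, we have the usual Puiseux expansions with parameters (see \cite{Zar65}). Each \emph{branch}, or local irreducible component, is given by
\[
y=s^m,\qquad x=\xi(s,t)=s^k\cdot\text{unit},\qquad k\ge m .
\]
The difference of any two distinct determinations of $x$ on $X$, as a function of $(y,t)$, is a unit times a rational power of $y$.

Call a branch \emph{vertical} if $k>m$, that is, if its tangent hyperplane contains the direction of projection. Let $m_\Sigma$ be the sum of the multiplicities $m$ of the vertical branches. The hypothesis of Pham and Teissier is that $m_\Sigma=0$ for all $\Sigma$.

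\begin{theorem}\label{hyp}
Let $X$ be a hypersurface and $\pi$ a submersion which is finite on $X$.
\begin{enumerate}
\item[(i)] $H^\theta(A)=H^\theta_R(A)$ for all $\theta$ if and only if $m_\Sigma\le1$ for every $\Sigma$.
\item[(ii)] $\At=\At^R=Z_R(A)$ if and only if, for every $\Sigma$, either $m_\Sigma\le1$, or there is exactly one vertical branch and it has $k=m+1$.
\end{enumerate}
\end{theorem}

For curves, the effect of a non-transversal parameter on the saturation was studied by Zariski \cite{Zar68}, \cite{Zar71}. Estimate \eqref{slide} below is a metric form of the classical inversion formula for Puiseux series.

\begin{proof}
\emph{Sufficiency in (i).} We check that $\pi$ is admissible. By (P2), a dense set of points of $D$ lie over smooth points of $X$ or over generic points of some $\Sigma$. Over a smooth point, $X_e$ is a linear space. Consider then an arc $e$ over $o\in\Sigma$. A change of coordinates acts on $X_e$ through its differential, so we may use $(x,y,t)$.

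If $y\circ p$ has order at least $\mu$, then $X_e$ is a translate of the tangent cone at $o$, and (a) holds. Otherwise the scale of magnification is infinitely small compared with $|y(p)|$. At that scale $X$ is a union of graphs of determinations of $x$, whose gradients converge. A graph contributes to $X_e$ only if its distance from $p$ is $o(|y(p)|)$, so only if its branch has the same tangent hyperplane as the branch of $p$. Hence $X_e$ is a finite union of translates of this hyperplane. If the branch is not vertical, (b) holds. If it is vertical, then $m_\Sigma=1$ leaves a single determination, and (a) holds.

\smallskip
\emph{Sufficiency in (ii).} Let $f\in\At^R$. By (P2) it is enough to work at $o$. By (i) we may assume that there $X=Y\cup X'$, where $Y$ is a vertical branch with $k=m+1$, and $X'$, possibly empty, has no vertical branch. The function $f$ is continuous. Subtracting a function of $t$, we may assume that it vanishes on $\Sigma$. It is Lipschitz on $X'$ by (i).

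On $Y$ write $x=\sigma^{m+1}$, and compare the points $(\sigma,t)$ and $(\omega\sigma,t)$, where $\omega$ is a primitive $(m+1)$-th root of unity. Their distance is $O(|\sigma|^m)$, so $f$ is divisible by $\sigma^m$. Thus $f=a(t)y+O(s^{m+1})$ on $Y$. So $f|_Y$ is Lipschitz on the fibres of the projection $(y,t)$, where distinct points are at distance comparable to $|s|^{m+1}$. By (i), applied to that projection, $f|_Y$ is Lipschitz.

Finally $|f|\le C|y|$ on $X$, while points $p\in Y$ and $q\in X'$ are at distance at least $c(|y(p)|+|y(q)|)$. Hence $f$ is Lipschitz.

\smallskip
\emph{Necessity.} By (P3), a strict inclusion at the points of an open subset of $\Sigma$ forces a strict inclusion at $0$. So we work near $o$, and assume that $m_\Sigma\ge2$. Fix a vertical branch $Y$, with exponents $m,k$. Let $\beta$ be the largest order in $s$ of the difference between $\xi$ and another determination of $x$. Then $\beta>m$. Put
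\[
\beta'=\max(m,\ \beta-k+m)<\beta .
\]
We claim that if $p\in Y$ has parameter $s\ne0$ and $q\ne p$ lies in the same fibre of $\pi$, then
\begin{equation}\label{slide}
|y(p)-y(q)|\ge c|s|^{\beta'} .
\end{equation}
This is clear unless $|y(p)-y(q)|$ is small compared with $|s|^m$. In that case, move $p$ along its determination, with $t$ fixed, to a point $p'$ with $y(p')=y(q)$. Then $|x(p')-x(q)|=|x(p')-x(p)|$ is comparable to $|s|^{k-m}|y(p)-y(q)|$. In particular it is not zero, so it is at least $c|s|^\beta$. This proves \eqref{slide}.

For $j\ge1$ let $f_j$ be $s^j$ on $Y$ and $0$ on the other branches. Two points of $Y$ in one fibre have comparable $|s|$. So \eqref{slide} gives $|\Delta f_j|\le C|\Delta y|^{j/\beta'}$ on the fibres of $\pi$. On the pairs which realize $\beta$, the distance is comparable to $|s|^\beta$ and $|\Delta f_1|$ is comparable to $|s|$. Hence $f_1$ lies in $H_R^{1/\beta'}$ and not in $H^{1/\beta'}$. This proves (i).

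For (ii) we need an integer $j\ge\beta'$ such that $f_j$ is not Lipschitz. If $\beta$ is realized by another branch, take $j=\lceil\beta\rceil-1$. Otherwise $\beta$ is realized by a substitution $s\mapsto\omega s$ with $\omega^m=1$ and $\omega\neq1$, and it is an integer at least equal to $k$. There are two cases.
\begin{itemize}
\item If $k\ge m+2$, then $\beta'\le\beta-2$. Take $j\in\{\beta-2,\beta-1\}$ with $\omega^j\ne1$.
\item If $k=m+1$, then $\beta=k$ and $\beta'=m$. When the condition of (ii) fails there is a second vertical branch. Its distance from the point of $Y$ with parameter $s$ is $o(|s|^m)$, so we take $j=m$.\qedhere
\end{itemize}
\end{proof}

\section{The two saturations of a complete intersection}\label{s4}

In any codimension the second equality of \eqref{PT} holds at the height one primes of $R$. The argument is the classical one for curves (compare \cite{Lip75}).

\begin{proposition}\label{codim1}
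For every parametrization $R$ and every height one prime $\mathfrak p$ of $R$, one has $Z_R(A)_{\mathfrak p}=(\At^R)_{\mathfrak p}$. In particular $Z_R(A)=\At^R$ when $n=1$.
\end{proposition}

\begin{proof}
Let $R'$ be the integral closure of $R$ in a finite field extension containing all determinations. Choose a generic linear combination $g$ of $z_1,\dots,z_N$. At each of the finitely many primes of $R'$ over $\mathfrak p$, and for all $i\ne j$, the order of $g_i-g_j$ is the least of the orders of the $(z_l)_i-(z_l)_j$. For $f\in\At^R$, the quotients $(f_i-f_j)/(g_i-g_j)$ therefore lie in $R'_{\mathfrak p}$. So $hf$ dominates $g$ for some $h\in R\setminus\mathfrak p$.
\end{proof}

That the two algebras can differ is easy to see, and we do not claim it as new. Two planes glued along the ideal $(x_1^2,x_2^2)$ form a saturated ring over $\C\{x_1,x_2\}$, and this ring does not contain the Lipschitz fraction $(x_1x_2,0)$. A similar gap between $\At$ and Campillo's presaturation is exhibited in \cite{BCG26}.

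The glued planes have depth one, and Proposition \ref{codim1} might suggest that a depth hypothesis would restore \eqref{PT}. It does not. Our example is a ramified pull-back of Teissier's specialization of a plane branch to the monomial curve $(s^4,s^6,s^{13})$ \cite{Tei06}.

\begin{theorem}\label{ci}
Let $n\ge2$, and let $X\subset\C^{n+2}$, with coordinates $x,y_1,y_2,t_1,\dots,t_{n-1}$, be defined by
\[
y_1^2=x^3+t_1^2y_2,\qquad y_2^2=x^5y_1 .
\]
Then $X$ is a reduced irreducible complete intersection of multiplicity $4$. There is a Lipschitz fraction on $X$ which lies in $Z_R(A)$ for no parametrization $R$ transversal to the tangent cone $\{y_1=y_2=0\}$.
\end{theorem}

\begin{proof}
The algebra $A$ is free of rank $4$ over $\C\{x,t\}$. Let $\omega=1+t_1^2s/4+\cdots$ be the series in $t_1^2s$ which solves $\omega^4=1+t_1^2s\,\omega$. The equations are satisfied by
\[
x=s^4,\qquad y_1=s^6\omega^2,\qquad y_2=s^{13}\omega ,
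\]
and the four determinations of $y_2$ are distinct. So $A$ is a domain and $\Ab=\C\{s,t\}$. Let $\iota$ be the involution $s\mapsto-s$. The differences $y_1-\iota y_1$ and $y_2-\iota y_2$ are unit multiples of $t_1^2s^7$ and $s^{13}$. Hence $a-\iota a$ lies in the ideal
\[
J=s^7(t_1^2,s^6)\Ab
\]
for all $a\in A$. Our fraction is $f=t_1s^{11}$. Note that $f\notin J$.

A transversal $\pi$ is invertible on $\{y_1=y_2=0\}$. So $R=\C\{x',t'\}$, where $x'-x$ and the $t_i'-t_i$ lie in $(y_1,y_2)A\subset s^6\Ab$. Put $s'=s\bigl(1+s^{-4}(x'-x)\bigr)^{1/4}$. Then $\Ab=\C\{s',t'\}$ and $x'=s'^4$, so determinations over $R$ are obtained by multiplying $s'$ by fourth roots of unity. Let $\sigma$ be the involution $(s',t')\mapsto(-s',t')$. We have
\[
\iota s'\equiv\sigma s'\pmod{s^{-3}J},\qquad \iota t'\equiv\sigma t'\pmod J .
\]
By Taylor's formula, $\iota g\equiv\sigma g\pmod{sJ}$ for every $g\in s^5\Ab$. Hence $y_1-\sigma y_1$ and $y_2-\sigma y_2$ generate $J$, by Nakayama's lemma, and $f-\sigma f\equiv2f\pmod J$.

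The ring $\{g\in\Ab: g-\sigma g\in J\}$ contains $A=R[y_1,y_2]$. It is saturated, because $\Ab$ is integrally closed. It does not contain $f$. So $f\notin Z_R(A)$.

On the other hand $|f|\le|s|^7(|t_1|^2+|s|^6)$, which gives the Lipschitz inequality for pairs related by $\sigma$. For pairs related by $s'\mapsto\pm is'$, the difference $\Delta y_1$ is a unit times $s^6$, and so divides $\Delta f$. Thus $f\in\At^R$. Taking $R$ generic, Theorem \ref{holder} gives $f\in\At$.
\end{proof}

\section{Variation of the Zariski saturation with the parametrization}\label{s5}

Fix a set $\Lambda$ of $200$ complex numbers; we have not tried to make it small. Let $X\subset\C^4$ be the union, over $\lambda\in\Lambda$, of the smooth surfaces, or \emph{sheets},
\[
z_0=\lambda u,\qquad z_1=u+\lambda v,\qquad z_2=v,\qquad z_3=uv .
\]
Any two sheets meet only at the origin. We have $\Ab=\C\{u,v\}^\Lambda$, and we regard $\lambda$ as an element of this ring. We grade by the degree in $(u,v)$. We write $\Ab_k$ and $A_k$ for the homogeneous parts, and $\Ab_{\ge4}$ for the elements of order at least $4$. Put
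\[
\ell_a=z_0-az_1+a^2z_2=(\lambda-a)(u-av)\quad(a\in\C),\qquad
h_a=\frac{v^2(u-av)}{\lambda-a}\in\Ab_3\quad(a\notin\Lambda).
\]

Let $a\ne b$ lie outside $\Lambda$. A parametrization has \emph{type} $\{a,b\}$ if $R=\C\{x_1,x_2\}$, where $x_1$ and $x_2$ have initial forms $\ell_a$ and $\ell_b$. The common zero of these two forms is $(z_0:z_1:z_2)=(ab:a+b:1)$. So a generic linear parametrization has a type, and uncountably many types occur in every nonempty open set of linear maps.

\begin{theorem}\label{vary}
If $R$ has type $\{a,b\}$, then
\begin{equation}\label{formula}
Z_R(A)+\Ab_{\ge4}\ =\ A+\C h_a+\C h_b+\Ab_{\ge4}.
\end{equation}
Parametrizations of different types have different saturations. Each isomorphism class of $\C$-algebras contains the saturations of only finitely many types.
\end{theorem}

Let $U$ be the right hand side of \eqref{formula}. It is a ring. Its homogeneous parts are $U_k=A_k$ for $k\le2$, and $U_3=A_3+\C h_a+\C h_b$.

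The restriction of $R$ to each sheet is an isomorphism, so $\Ab=R^\Lambda$. In these terms $f$ dominates $g$ if and only if $g(\lambda)-g(\lambda')$ divides $f(\lambda)-f(\lambda')$ in $R$ for all $\lambda,\lambda'$. Likewise $\Ab_k=P_k^\Lambda$, where $P=\C[\ell_a,\ell_b]$, and
\[
u-av=\frac{\ell_a}{\lambda-a},\qquad u-bv=\frac{\ell_b}{\lambda-b},\qquad
(b-a)v=\frac{\ell_a}{\lambda-a}-\frac{\ell_b}{\lambda-b}.
\]
The linear forms $v(\lambda)\in P_1$, for $\lambda\in\C\setminus\{a,b\}$, are pairwise non-proportional.

We have $\bigoplus A_k=P[v,uv]$. So every $g\in U_j$ with $j\le3$ is the restriction to $\Lambda$ of a rational function of $\lambda$ with values in $P_j$. This function has poles only at $a$ and $b$, of order at most $4$, and $g(\lambda)-g(\infty)$ is divisible by $v(\lambda)$.

The proof of the theorem rests on two lemmas. The first is Newton interpolation.

\begin{lemma}\label{newton}
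Let $g_1,\dots,g_d$ be distinct elements of a factorial ring, such that $g_i-g_j$ and $g_i-g_l$ are coprime for distinct $i,j,l$. If $g_i-g_j$ divides $f_i-f_j$ for all $i,j$, there is a polynomial $\Phi$ over the ring with $f_i=\Phi(g_i)$ for all $i$.
\end{lemma}

\begin{proof}
By induction we may assume that $f_1=\dots=f_{d-1}=0$. Then $f_d$ is divisible by $\prod_{i<d}(g_d-g_i)$, so a multiple of $\prod_{i<d}(T-g_i)$ will do.
\end{proof}

\begin{lemma}\label{rigid}
Let $g\in U_j\setminus P_j$, with $j\le3$. Write $g=g(\infty)+r\gamma$, where $r\in P$ is the greatest common divisor of the forms $g(\lambda)-g(\infty)$, for $\lambda\neq a,b$. Then the forms $\gamma(\lambda)$ have positive degree. Let $f\in\Ab_k$, with $k\le3$, and suppose that $g(\lambda)-g(\lambda')$ divides $f(\lambda)-f(\lambda')$ for all $\lambda,\lambda'\in\Lambda$ with $g(\lambda)\ne g(\lambda')$. Then $f\in P+rP[\gamma]$.
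\end{lemma}

\begin{proof}
If $\gamma$ were scalar, $r$ would be divisible by infinitely many of the forms $v(\lambda)$. So $1\le\deg\gamma\le3$.

Regard the forms $\gamma(\lambda)$ as sections of a line bundle on $\PP^1=\operatorname{Proj}P$, and consider their graphs. The value of $\gamma(\lambda)$ at a given point of $\PP^1$ is a rational function of $\lambda$ of degree at most $8$. It vanishes at $\infty$, and by the choice of $r$ it does not vanish identically. Hence any given point lies on the graph of $\gamma(\lambda)$ for at most $8$ values of $\lambda$. Any two graphs meet, and distinct graphs meet in at most $3$ points.

All the $f(\lambda)$ are congruent modulo $r$; when $g(\lambda)=g(\lambda')$, compare both with a third index. After subtracting an element of $P$ we have $f=rF$. Here $\deg F\le3$, and $\gamma(\lambda)-\gamma(\lambda')$ divides $F(\lambda)-F(\lambda')$ whenever it is nonzero.

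Call a subset of $\Lambda$ \emph{free} if its graphs are distinct and no three are concurrent. A free set with at most four elements has at most $18$ crossing points. So all but at most $144$ elements of $\Lambda$ can be added to it, individually, to give a larger free set. In particular there is a free set with four elements. By Lemma \ref{newton} we may subtract a homogeneous element of $P[\gamma]$ from $F$ and assume that $F$ vanishes on this set.

At least $56$ indices can be added to the set. For each of them, $F(\lambda)$ is divisible by four pairwise coprime nonconstant forms, so it is zero. Now let $\lambda\in\Lambda$ be arbitrary. At least $48$ of these $56$ graphs differ from the graph of $\gamma(\lambda)$. They cut it in at least $6$ points, and these points lie over distinct zeros of $F(\lambda)$. So $F(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vary}]
\emph{The ring $U$ is saturated.} Let $f$ dominate $g\in U$. Subtracting elements of $R$, we may assume that $f$ and $g$ vanish on one sheet. Then $g$ divides $f$ in $\Ab$. Let $j\ge1$ be the order of $g$, and let subscripts denote homogeneous parts. If $j\ge4$, then $f\in\Ab_{\geq 4}$. Otherwise $g_j\in U_j\setminus P_j$.

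Suppose that $j=1$. Then $g_1\in cv+P_1$ with $c\neq0$. The points $v(\lambda)$ of the plane $P_1$ are distinct. No three are collinear, since a nontrivial combination of $1$, $1/(\lambda-a)$ and $1/(\lambda-b)$ has at most two zeros. So Lemma \ref{newton} applies in $R$, and $f\in R[g]\subset U$.

Suppose that $j=2$ or $3$. Lemma \ref{rigid} applies to $g_j$ and $f_j$, and gives $f_j\in P_j+\C g_j$. Both vanish on a sheet, so $f_j=cg_j$. Replacing $f$ by $f-cg$, we may assume that $f$ has order greater than $j$. This settles the case $j=3$.

For $j=2$, Lemma \ref{rigid} now applies to $g_2$ and $f_3$. It gives $f_3\in P_3+P_1g_2+\C r\gamma^2$, where the last term occurs only if $r$ is linear. It remains to see that $r\gamma^2\in U_3$ in that case. Since $A_2=P_2+P_1v+\C v^2+\C uv$, we have
\[
r\gamma=v\Bigl(\ell+\frac{\alpha\,\ell_a}{\lambda-a}+\frac{\beta\,\ell_b}{\lambda-b}\Bigr),\qquad \ell\in P_1,\quad\alpha,\beta\in\C .
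\]
The form $r$ divides at most one of the $v(\lambda)$, so it divides $\ell$, $\alpha\ell_a$ and $\beta\ell_b$. If $\alpha=\beta=0$, then $r\gamma^2\in P_1v^2\subset A_3$. Otherwise, up to symmetry, $\beta=0$, $r=\ell_a$ and $\ell=\delta\ell_a$. Then
\[
r\gamma^2=\delta^2\ell_av^2+2\alpha\delta\,v^2(u-av)+\alpha^2h_a\in U_3 .
\]
This proves that $Z_R(A)\subset U$.

\smallskip
\emph{The forms $h_a$ and $h_b$ occur.} Let $B\subset\Ab$ be the analytic algebra generated by $z_0,z_1,z_2,u$. Since $u^2=z_1u-z_0z_2$, we have $vB\subset A\subset B$. Put
\[
\eta_1=(\lambda-b)(u-av),\qquad \eta_2=(\lambda-a)(u-bv).
\]
Then $\ell_a,\ell_b,\eta_1,\eta_2$ generate $B$, and $\eta_1\eta_2=\ell_a\ell_b$. So $x_1,x_2,\eta_1,\eta_2$ also generate $B$, and they satisfy a relation whose initial form is $\eta_1\eta_2-x_1x_2$. By the Morse lemma with parameters $x_1,x_2$, this relation can be written
\[
\eta_1'\eta_2'=r_1r_2,\qquad \eta_i'\in B,\quad r_i\in R,
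\]
where $\eta_i'$ has initial form $\eta_i$, and $r_1,r_2$ have initial forms $\ell_a,\ell_b$. On each sheet $r_1$ is prime and does not divide $\eta_2'$, so it divides $\eta_1'$. Hence
\[
\chi=\frac{v\,(r_1-\eta_1')}{(b-a)\,r_1}
\]
lies in $\Ab$, and its initial form is $v/(\lambda-a)$. The element $r_1\chi^2$ dominates $r_1\chi\in vB\subset A$, and its initial form is $h_a$. The same argument gives $h_b$. This proves \eqref{formula}.

\smallskip
\emph{The space $U_3$ determines the type.} As polynomials in $u,v$, the elements of $A_3$ have coefficients which are polynomials in $\lambda$ of degree at most $3$. Suppose that $h_c\in U_3$ with $c\ne a,b$. Multiplying by $(\lambda-a)(\lambda-b)(\lambda-c)$ gives a relation of degree at most $6$ in $\lambda$. It holds on $\Lambda$, hence identically. At $\lambda=c$ it is absurd.

\smallskip
\emph{Isomorphism classes.} An isomorphism between two of the saturations extends to $\Ab$. It induces a graded automorphism $\phi$ of $\bigoplus\Ab_k$, which preserves $A_1$ and carries one space $U_3$ to the other. The restriction of $A_1$ to the sheet $c\in\Lambda$ maps onto the linear forms, with kernel $\C\ell_c$. So $\phi$ is determined by its action on $A_1$, and this action permutes the $200$ points $[\ell_c]$ of a smooth conic in $\PP(A_1)$. Up to homotheties, which fix $U_3$, there are only finitely many such $\phi$.
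\end{proof}

We can now state the exact range of the theorems of Pham--Teissier and of Zariski.

\begin{theorem}\label{range}
For $1\le n<N$ the following are equivalent:
\begin{enumerate}
\item[(i)] for every reduced germ of pure dimension $n$ in $\C^N$, one has $\At=\At^R=Z_R(A)$ for generic $R$;
\item[(ii)] the same holds for every reduced irreducible complete intersection of dimension $n$ in $\C^N$;
\item[(iii)] for every reduced germ of pure dimension $n$ in $\C^N$, the ring $Z_R(A)$ is independent of $R$ for generic $R$;
\item[(iv)] $n=1$ or $N=n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{cone} and \ref{codim1}, Theorem \ref{holder} and \eqref{incl} show that (iv) implies (i). Clearly (i) implies (ii) and (iii).

Suppose that $n\ge2$ and $N\ge n+2$. Using a linear embedding, we may assume that $N=n+2$. Then (ii) fails by Theorem \ref{ci}. For (iii), take $X\times\C^{n-2}$, with $X$ as in Theorem \ref{vary} and coordinates $t$ on the second factor. A generic linear parametrization has the form $\C\{x_1(z),x_2(z),t+l(z)\}$. Fix $l$ and let $R=\C\{x_1,x_2\}$ vary. The automorphism $t\mapsto t+l(z)$ reduces us to $l=0$. The inclusion $\Ab\to\Ab\{t\}$ and the evaluation at $t=0$ both preserve domination, which is a divisibility condition. So evaluation maps $Z_{R\{t\}}(A\{t\})$ onto $Z_R(A)$, and the latter varies with the type of $R$.
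\end{proof}

\section{Absolute and relative equisaturation}\label{s6}

Let $X\to T$ be a retraction onto a smooth subgerm, with fibre $X_0$ over the origin. As in \cite[\S6]{PT20}, $X$ is \emph{equisaturated} along $T$ if the germ $\widetilde X$ with algebra $\At$ is isomorphic over $T$ to $\widetilde X_0\times T$. Suppose that the retraction factors through a parametrization $X\to S$. Then $X/S$ is \emph{equisaturated} if the map to $S$ from the germ with algebra $\At^R$ is isomorphic over $T$ to the product with $T$ of the corresponding map for $X_0$.

For hypersurfaces and generic $R$, the second property implies the first, by \eqref{PT}. Question 4 of \cite{PT20} asks whether the first implies the second for some generic $R$.

\begin{theorem}
There is a hypersurface $X\subset\C^5$, equisaturated along a plane $T$, such that $X/S$ is not equisaturated for any parametrization defined by a submersion and satisfying $\At^R=\At$. This covers all the directions in the theorem of Pham and Teissier.
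\end{theorem}

\begin{proof}
Let $X_0\subset\C^3$, with algebra $A_0$, be the cone defined by
\[
F=x^3(z^3+x^3)+y^3(z^3+y^3).
\]
Its singular locus is the $z$-axis. Along this axis, away from $0$, it consists of three smooth, pairwise transversal sheets. The fraction
\[
f=\frac{y^2(z^3+y^3)}{x}=-\frac{x^2(z^3+x^3)}{y}
\]
has degree $4$. It is holomorphic off the axis, and on each of the three sheets it is holomorphic and vanishes on the axis. So it is Lipschitz, by (P2).

Conversely, let $h$ be a Lipschitz fraction. The conductor of an ordinary triple line is the square of the ideal of the line. So $xh$ and $yh$ are holomorphic outside codimension two, hence everywhere. Thus $h=a/x$ with $ya\in(x,F)$, which means that $a\in(x,y^2(z^3+y^3))$. Therefore $\At_0=A_0+A_0f$. The same argument applies with parameters $t\in T=\C^2$, so the saturation of $X_0\times T$ is $\widetilde X_0\times T$.

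Let $X\subset\C^3\times T$ be the image of $X_0\times T$ under the map
\[
(x,y,z,t)\longmapsto(x+t_1f,\ y+t_2f,\ z,\ t).
\]
Near $0$ this map is bi-Lipschitz and bimeromorphic, so $X$ is equisaturated along $T$. The fibre of $X$ over $t=0$ is reduced at the smooth points of $X_0$, so $X$ has an equation $\mathcal F$ with $\mathcal F|_{t=0}=F$. By the chain rule, on $X_0$,
\[
\mathcal F_{t_1}=-fF_x,\qquad \mathcal F_{t_2}=-fF_y .
\]

Suppose that $X/S$ is equisaturated, with $A=R[y']$ and $\At^R=\At$. The product structure gives coordinates $\pi_1,\pi_2,t_1,t_2$ on $S$, and derivations $\nabla_i$ of $\At$ with $\nabla_i\pi_j=0$ and $\nabla_it_j=\delta_{ij}$. The functions $\pi_1,\pi_2,t_1,t_2,y'$ extend to coordinates on $\C^5$. Let $\partial$ be the coordinate field dual to $y'$, and let $J=(F_x,F_y,F_z)A_0$. Applying $\nabla_i$ to the relation $\mathcal F=0$ and setting $t=0$, we get
\[
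\mathcal F_{t_i}+g_i\,\partial F\in J,\qquad g_i=(\nabla_iy')|_{t=0}\in A_0+A_0f .
\]
Take the parts of degree $9$. Modulo $J$, both $fF_x$ and $fF_y$ are scalar multiples of $f\,\partial_0F$, where $\partial_0$ is the value of $\partial$ at the origin. So they are linearly dependent modulo $J$.

We show that they are independent. We have
\[
fF_x=3xy^2(z^3+y^3)(z^3+2x^3),\qquad fF_y=-3x^2y(z^3+x^3)(z^3+2y^3).
\]
Multiplication of $x,y,z$ by cube roots of unity preserves $J$, and acts on these two elements by different characters. By symmetry it is thus enough to see that $fF_x\notin J$. Put $(\xi,\eta,\zeta)=(x^3,y^3,z^3)$. If $fF_x\in J$, then taking the part with the character of $xy^2$ gives
\[
(\zeta+\eta)(\zeta+2\xi)\in\bigl(\xi(\zeta+2\xi),\ \zeta+2\eta,\ \zeta(\xi+\eta)\bigr).
\]
Setting $\zeta=-2\eta$, we find that $\eta(\xi-\eta)$ is a linear combination of $\xi(\xi-\eta)$ and $\eta(\xi+\eta)$. This is false.
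\end{proof}

\section*{Remaining questions}

We have a necessary and sufficient condition on the parametrization only for hypersurfaces. In higher codimension, admissibility has only been shown to be sufficient.

\medskip\noindent
{\bf Question 1.} In arbitrary codimension, which parametrizations satisfy $H^\theta(A)=H^\theta_R(A)$ for all $\theta$?

\medskip
The surface of Section \ref{s5} is reducible and has depth one. For the complete intersection of Section \ref{s4} we have shown only that $Z_R(A)\ne\At$.

\medskip\noindent
{\bf Question 2.} Can the Zariski saturation of an irreducible germ, or of a complete intersection, vary with the generic parametrization?

\end{document}
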